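\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[2D Euler uniqueness without a sign condition]{Uniqueness of the 2D Euler equation on a corner domain with H\"older vorticity of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D incompressible Euler equation in a sector of angle $\nu\pi$, where $\frac12<\nu<1$. We prove that every integrable, H\"older continuous initial vorticity has exactly one Yudovich weak solution, for all time. Nothing is assumed about its sign, its support or its values at the boundary. The same result holds on every triangle. For merely bounded vorticity, we show that two solutions in the sector can separate only at a time when the singular part of the velocity vanishes to infinite order.
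\end{abstract}

\maketitle

\section{Introduction}

This paper is about ideal fluid flow in an obtuse corner. The velocity at such a corner is in general not log-Lipschitz, however smooth the vorticity is, and the classical uniqueness proofs break down. The known results avoid the difficulty by hypotheses that prevent non-constant vorticity from flowing into the corner. Here vorticity of either sign may pass through the corner in either direction. We prove uniqueness by showing that, for H\"older data, the flow at the corner reverses only finitely many times in each bounded time interval.

Fix $\frac12<\nu<1$, put $\lambda=1/\nu\in(1,2)$, and let
\[
\Omega=\{re^{i\theta}: r>0,\ 0<\theta<\nu\pi\}.
\]
In terms of the vorticity $\omega=\curl u$, the Euler equation with impermeable walls is
\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega\qquad\text{in }\Omega,
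\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Delta$ has Dirichlet boundary conditions.

On smooth domains, global well-posedness goes back to Wolibner \cite{Wo} for H\"older vorticity and to Yudovich \cite{Yu} for bounded vorticity. Weak solutions exist on very rough domains \cite{GL}, but much less is known about their uniqueness. It holds for all bounded vorticities if the corners have angle at most $\pi/2$ \cite{BDT,LMW,DT}, and on a class of domains without corners that includes the $C^{1,\alpha}$ domains with $\alpha>\frac12$ \cite{AN2}. For larger angles, Lacave \cite{La}, Lacave and Zlato\v{s} \cite{LZ}, and Han and Zlato\v{s} \cite{HZ1,HZ2} obtained uniqueness theorems for vorticity that is initially constant near the boundary. Strong solutions in acute sectors are studied in \cite{Ch,Gu}. In an obtuse sector, Guo \cite{Gu} shows that a smooth initial velocity need not have a solution in $C_tH^s$ for any $s>2$.

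The closest earlier result is due to Agrawal and Nahmod \cite[Theorem 1.1]{AN1}. They proved uniqueness in $\Omega$ when $\omega_0\in L^1\cap L^\infty$ is non-negative and supported in the half sector $0\le\theta\le\nu\pi/2$. Under these two conditions the vorticity moves away from the vertex. Our main theorem removes both conditions for H\"older data. We write $C^\alpha(\Ob)$ for the bounded, uniformly $\alpha$-H\"older functions. Yudovich weak solutions are defined in \S\ref{sec:weak}.

\begin{thm}\label{thm:main}
Let $\omega_0\in L^1(\Omega)\cap C^\alpha(\Ob)$ for some $\alpha\in(0,1)$. Then \eqref{eq:Euler} has exactly one Yudovich weak solution on $[0,\infty)$ with initial vorticity $\omega_0$. For each $T>0$ there is $\alpha_T>0$ such that $\omega\in L^\infty([0,T];C^{\alpha_T}(\Ob))$.
\end{thm}

The proof is a study of one function of time. The velocity of any Yudovich weak solution has the form
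\begin{equation}\label{eq:split}
u=\beta(t)V+w,\qquad V(z)=\lambda\bar z^{\lambda-1},\qquad \beta(t)=\frac1\pi\int_\Omega r^{-\lambda}\sin(\lambda\theta)\,\omega(z,t)\,dz,
\end{equation}
with $w$ log-Lipschitz. We call $\beta$ the \emph{corner coefficient}. Under the hypothesis of Theorem \ref{thm:main} we show that either $\beta\equiv0$ or all zeros of $\beta$ are isolated and of finite order. For general bounded vorticity we obtain the following criterion.

\begin{thm}\label{thm:branch}
Suppose that two distinct Yudovich weak solutions have the same initial vorticity $\omega_0\in L^1(\Omega)\cap L^\infty(\Omega)$, and let $[0,t_0]$ be the maximal interval on which they agree. Then each of them has the following properties.
\begin{enumerate}
\item $\beta$ takes both signs in every interval $(t_0,t_0+\tau)$.
\item $\beta(t)=O((t-t_0)^k)$ as $t\downarrow t_0$, for every $k$.
\item $\omega(\cdot,t_0)$ is not Dini continuous on $\Omega$.
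\end{enumerate}
\end{thm}

If $\omega_0\ge0$ then $\beta\ge0$ at all times, so Theorem \ref{thm:branch} contains the theorem of \cite{AN1}. It also gives short time uniqueness for all Dini continuous data. In addition, Theorem \ref{thm:main} implies that global uniqueness is typical among bounded data.

\begin{cor}\label{cor:generic}
For every $A>0$, the initial vorticities with a unique Yudovich weak solution on $[0,\infty)$ form a dense $G_\delta$ subset of $\{\omega_0\in L^1(\Omega):\|\omega_0\|_\infty\le A\}$, equipped with the $L^1$ metric.
\end{cor}

Since vorticity is allowed to return to the corner, the method also applies to some bounded domains.

\begin{thm}\label{thm:polygon}
Theorem \ref{thm:main} holds on every convex polygon that has one obtuse angle and whose other angles are acute.
\end{thm}

Together with \cite{LMW,DT}, this gives uniqueness for H\"older vorticity on every triangle. We do not claim uniqueness for every bounded sign-changing vorticity, or global uniqueness for every Dini continuous one. The proof also uses that the sides are straight and that there is only one obtuse corner.

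To explain the argument, consider a particle on the boundary at signed distance $x$ from the vertex. Up to a constant factor and lower order terms,
\[
\frac{dx}{dt}=\beta(t)|x|^{\lambda-1}.
\]
Such a particle crosses the vertex in finite time, and it can cross again whenever $\beta$ changes sign. At each crossing, fluid at distance $\delta$ from the wall is stretched by a negative power of $\delta$. Each reversal can therefore reduce the H\"older exponent of the vorticity by a fixed factor, and we have to show that the reversals do not accumulate. There are four steps.

\smallskip
\emph{Step 1}: Uniqueness holds while $\beta$ keeps one sign (Proposition \ref{prop:onesign}). The weight $\tan(\lambda\theta/2)^{2-2\nu}$ decreases along $V$ at exactly the rate needed to cancel the stretching. It is a Muckenhoupt weight because $\nu>\frac12$, so it is compatible with the Biot--Savart law.

\smallskip
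\emph{Step 2}: If we delete $\beta V$ from \eqref{eq:split}, we get an evolution whose trajectories are analytic in time for Dini continuous data. Its corner coefficient $B$ is analytic, and $|\beta-B|\lesssim(\int|B|\,dt)^{1-\gamma}$ for every $\gamma\in(0,1)$ (Propositions \ref{prop:analytic} and \ref{prop:compare}). So reversals cannot accumulate, from either side, at a time when $\omega$ is Dini continuous.

\smallskip
\emph{Step 3}: We apply Step 2 to mollified vorticity. It shows that for any Yudovich solution, $\beta$ has $O(\delta^{-\gamma})$ reversals that are visible at resolution $\delta$, for every $\gamma>0$ (Proposition \ref{prop:count}).

\smallskip
\emph{Step 4}: This count gives the flow the modulus of continuity $|\log\rho|^{-q}$ for every $q$ (Proposition \ref{prop:flow}). H\"older data therefore stay Dini continuous, even at a hypothetical accumulation time of reversals. Step 2 then excludes such times.

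\smallskip
Time analyticity of trajectories in the H\"older setting goes back to Serfati \cite{Se} and Gamblin \cite{Ga}. In Step 2 we use the approach through Cauchy's invariants of Frisch and Zheligovsky \cite{FZ} (see \cite{BF} for bounded domains), in a borderline Besov space of the kind used by Vishik \cite{Vi}. Step 3 reflects the smoothness in time of Yudovich trajectories in the plane and in smooth domains \cite{Ga,Su}. Analyticity can fail for bounded vorticity \cite{LaZo}, which is why Step 4 is needed. The variable $\sigma$ used there is related to the changes of variable in \cite{AN1,AN2}.

In \S\ref{sec:notation} we fix notation and estimate the velocity. In \S\ref{sec:weak} we recall the properties of weak solutions and construct the analytic evolution. The weighted estimates are in \S\ref{sec:energy}. The results for the sector are proved in \S\ref{sec:flow}, and Theorem \ref{thm:polygon} in \S\ref{sec:polygon}. The appendix \S\ref{sec:appendix} proves two linear lemmas.

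\section{Notation and Preliminaries}\label{sec:notation}

We identify $\R^2$ with $\C$ and write $z=re^{i\theta}$. Integrals $dz$ and $ds$ over planar sets are with respect to area. The map $y=z^\lambda$ sends $\Omega$ to the upper half plane. Put
\[
\psi=\im z^\lambda,\qquad \Theta=\tan(\lambda\theta/2),\qquad h=\pi^{-1}r^{-\lambda}\sin(\lambda\theta),\qquad d(z)=\operatorname{dist}(z,\partial\Omega).
\]
Then $V=-\nabla^\perp\psi$. Let $\phi(x)=x\max\{-\log x,1\}$ and $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. For matrices, $|\cdot|$ is the operator norm. A vector field is \emph{tangent} if its normal component vanishes on the sides of the domain.

We fix a bound $M$ for the $L^1\cap L^\infty$ norms of the vorticities under consideration. Constants in $\lesssim$ and $\approx$ may depend on $\nu$ and $M$. A function $f\in L^1\cap L^\infty$ is \emph{Dini continuous} if
\[
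\|f\|_D:=\|f\|_{L^1\cap L^\infty}+\int_0^1\sup_{|z-z'|\le\rho}|f(z)-f(z')|\,\frac{d\rho}{\rho}<\infty .
\]

By homogeneity and compactness (compare \cite[Lemma 5.2]{AN1}),
\begin{equation}\label{eq:powers}
|z^\mu-s^\mu|\approx_\mu|z-s|\max\{|z|,|s|\}^{\mu-1}\qquad(z,s\in\Ob,\ 0<\mu\le\lambda).
\end{equation}
The Biot--Savart velocity of $f$ is the complex product $u[f]=V\,b[f]$, where
\[
b[f](z)=\frac{i}{2\pi}\int_\Omega\Big(\frac1{\bar z^\lambda-\bar s^\lambda}-\frac1{\bar z^\lambda-s^\lambda}\Big)f(s)\,ds.
\]
We set $\beta[f]=b[f](0)=\int_\Omega hf$ and $w[f]=u[f]-\beta[f]V$. The fields $u[f]$, $V$ and $w[f]$ are tangent and divergence free.

\begin{lemma}\label{lem:velocity}
If $\|f\|_{L^1\cap L^\infty}\lesssim1$, then $|b|+|u|\lesssim1$, and for $z,z'\in\Ob$ with $|z'|\le|z|$,
\begin{align}
|b(z)-\beta|&\lesssim|z|^{2-\lambda},& |b(z)-b(z')|&\lesssim|z|^{1-\lambda}\phi(|z-z'|),\label{eq:b}\\
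|w(z)|&\lesssim|z|,& |w(z)-w(z')|&\lesssim\phi(|z-z'|).\label{eq:w}
\end{align}
\end{lemma}

\begin{proof}
Since $|\bar z^\lambda-s^\lambda|\ge|z^\lambda-s^\lambda|$, the second term of the kernel obeys the same bounds as the first. By \eqref{eq:powers}, the kernels of $b$ and $u$ are $O(|z-s|^{-\lambda})$ and $O(|z-s|^{-1})$. Hence $b$ and $u$ are bounded. By scaling,
\begin{equation}\label{eq:scaling}
\int_\Omega\frac{|z|^\lambda}{|s|^\lambda|z^\lambda-s^\lambda|}\,ds\lesssim|z|^{2-\lambda},
\end{equation}
where the integral converges at $0$ because $\lambda<2$, and at infinity because $\lambda>1$. This proves the first bound in \eqref{eq:b}, and the second when $|z-z'|\ge|z|/2$. If $|z-z'|<|z|/2$, then
\[
|b(z)-b(z')|\lesssim|z|^{1-\lambda}\int_\Omega\frac{|z-z'|\,|f(s)|}{|z-s||z'-s|}\,ds\lesssim|z|^{1-\lambda}\phi(|z-z'|).
\]
Finally, $w=V(b-\beta)$, so \eqref{eq:w} follows from \eqref{eq:b} and
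\begin{equation}\label{eq:Vdiff}
|V(z)-V(z')|\lesssim|z-z'|\max\{|z|,|z'|\}^{\lambda-2},
\end{equation}
which is a case of \eqref{eq:powers}.
\end{proof}

We have $V\cdot\nabla\theta=-\lambda r^{\lambda-2}\sin(\lambda\theta)$, and therefore
\begin{equation}\label{eq:identity}
V\cdot\nabla\psi=0,\qquad V\cdot\nabla\log\Theta=-\lambda^2r^{\lambda-2},\qquad|\nabla V|=\lambda(\lambda-1)r^{\lambda-2}.
\end{equation}
In the linear coordinates $\ell_1=r\sin\theta$, $\ell_2=r\sin(\nu\pi-\theta)$, the sector is a quadrant. A field $v$ is tangent when $v\cdot\nabla\ell_i=0$ on $\{\ell_i=0\}$. The functions $\psi/(\ell_1\ell_2r^{\lambda-2})$ and $\Theta\ell_2/\ell_1$ depend only on $\theta$, and are smooth and positive on $[0,\nu\pi]$. So every tangent Lipschitz field $v$, which necessarily vanishes at $0$, satisfies
\begin{equation}\label{eq:tangentLip}
|v\cdot\nabla\log\psi|+|v\cdot\nabla\log\Theta|+|v|/r\lesssim\|\nabla v\|_\infty .
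\end{equation}
In the same way, \eqref{eq:w} gives $|w\cdot\nabla\ell_i|\lesssim\phi(\ell_i)$. As $\ell_i\ge d$, we get
\begin{equation}\label{eq:tangentlog}
|w\cdot\nabla\log\psi|+|w\cdot\nabla\log\Theta|\lesssim\max\{-\log d,1\}.
\end{equation}

We next define the spaces used for the analytic evolution. Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley projections on $\R^2$, and $\|g\|_{B^k}=\sum_j2^{jk}\|\Delta_jg\|_\infty$. Thus $B^k=B^k_{\infty,1}$, which embeds in $C^k$ for $k=0,1$. On an open set $D$, the norm of $B^k(D)$ is the infimum of the norms of extensions. For $x\in\Omega$ put
\[
r_x=\tfrac1{100}\min\{1,|x|\},\qquad D_x=\{\zeta:|\zeta|<1,\ x+r_x\zeta\in\Omega\}.
\]
Fix $p$ with $2/(2-\lambda)<p<\infty$, and define
\begin{align*}
\|g\|_{\cA}&=\|g\|_{L^p}+\sup_x\|g(x+r_x\cdot)\|_{B^0(D_x)},\\
\|\xi\|_{\cX}&=\|\nabla\xi\|_{L^p}+\sup_x r_x^{-1}\|\xi(x+r_x\cdot)-\xi(x)\|_{B^1(D_x)}.
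\end{align*}
The Banach space $\cA$ consists of functions, and the Banach space $\cX$ of continuous tangent fields on $\Ob$ that vanish at $0$. Note that $\|\nabla\xi\|_\infty\lesssim\|\xi\|_\cX$. The following lemma is proved in \S\ref{sec:appendix}.

\begin{lemma}\label{lem:divcurl}
\leavevmode
\begin{enumerate}
\item $\|f\|_\cA\lesssim\|f\|_D$, and $\|\{\xi_i,\eta_j\}\|_\cA\lesssim\|\xi\|_\cX\|\eta\|_\cX$.
\item For $g_1,g_2\in L^\infty(\Omega)$ there is exactly one continuous tangent field $\xi=\cT(g_1,g_2)$ with $\dv\xi=g_1$, $\curl\xi=g_2$ and $\sup|\xi(z)|/|z|<\infty$.
\item $\cT$ is a bounded linear map from $\cA\times\cA$ to $\cX$.
\end{enumerate}
\end{lemma}

By \eqref{eq:w}, $\cT(0,f)=w[f]$ for $f\in L^1\cap L^\infty$.

\section{Weak Solutions}\label{sec:weak}

\subsection{Yudovich weak solutions}

We use the definition of \cite{AN1}. A \emph{Yudovich weak solution} is a pair $(u,\omega)$ with the following properties.
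\begin{itemize}
\item $u\in L^\infty_{loc}([0,\infty);L^2_{loc}(\Ob))$ and $\omega=\curl u\in L^\infty([0,\infty);L^1\cap L^\infty)$.
\item For almost every $t$, the field $u(\cdot,t)$ is continuous on $\Ob$, tends to zero at infinity, and is divergence free and tangent in the weak sense.
\item For all $\varphi\in C_c^\infty(\Omega\times[0,\infty))$,
\[
\int_0^\infty\!\!\int_\Omega\omega\,(\partial_t\varphi+u\cdot\nabla\varphi)\,dz\,dt=-\int_\Omega\omega_0\,\varphi(\cdot,0)\,dz .
\]
\end{itemize}
The next statement is contained in \cite[Lemmas 3.3, 3.4, 3.6 and Theorem 3.5]{AN1}, where no sign or support condition is assumed.

\begin{prop}\label{prop:known}
Every $\omega_0\in L^1\cap L^\infty$ has a Yudovich weak solution. Any such solution, after modification on a null set, satisfies $\omega\in C([0,\infty);L^1)$ and $u=u[\omega]$, and $u$ and $\beta$ are continuous. Trajectories that start in $\Omega$ stay in $\Omega$, the flow maps $X(\cdot,t)$ are homeomorphisms of $\Omega$, and $\omega(X(x,t),t)=\omega_0(x)$.
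\end{prop}

The flow preserves area, since $u$ is divergence free and locally log-Lipschitz. Hence $\|\omega(t)\|_{L^1\cap L^\infty}$ is constant.

\subsection{The evolution without the singular term}

\begin{prop}\label{prop:analytic}
There is $c=c(\nu)\in(0,1)$ with the following property. Let $f$ be Dini continuous and $\tau=c/(1+\|f\|_D)$. For $-\tau<t<\tau$ there are area preserving $C^1$ diffeomorphisms $\wt X(\cdot,t)$ of $\Omega$, equal to the identity at $t=0$, such that:
\begin{enumerate}
\item $\wt X$ is the flow of $\wt w=u[\wt\omega]-BV$, where $\wt\omega=f\circ\wt X^{-1}$ and $B(t)=\beta[\wt\omega(t)]$.
\item $\nabla\wt w$ is continuous and $\|\nabla\wt w\|_\infty\lesssim1/\tau$.
\item $B$ extends holomorphically to the disc $|t|<\tau$, where $|B|\lesssim1/\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\wt X=\mathrm{id}+\xi$. The conditions $\partial_t\det\nabla\wt X=0$ and $\sum_i\{\partial_t\wt X_i,\wt X_i\}=f$ read
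\[
\dv\dot\xi=-\{\dot\xi_1,\xi_2\}-\{\xi_1,\dot\xi_2\},\qquad\curl\dot\xi=f-\sum_i\{\dot\xi_i,\xi_i\}.
\]
They hold if $\dot\xi=\cT(0,f)-\cQ(\dot\xi,\xi)$, where
\[
\cQ(\eta,\xi)=\cT\Big(\{\eta_1,\xi_2\}+\{\xi_1,\eta_2\},\ \sum_i\{\eta_i,\xi_i\}\Big).
\]
By Lemma \ref{lem:divcurl}, $\cQ$ is a bounded bilinear map on $\cX$. Extend it to the complexification of $\cX$, whose elements take values in $\C^2$. On a small ball of fixed radius about $0$, the right side of
\begin{equation}\label{eq:ODE}
\dot\xi=\big(I+\cQ(\cdot,\xi)\big)^{-1}\cT(0,f),\qquad\xi(0)=0,
\end{equation}
is holomorphic in $\xi$ and is $O(\|f\|_D)$. If $c$ is small, Picard iteration gives a holomorphic solution on $|t|<\tau$. It is real for real $t$, and $\|\dot\xi\|_\cX\lesssim\|f\|_D$, $\|\xi\|_\cX\lesssim c$.

Let $t$ be real. Since $\Omega$ is convex and $\nabla\xi$ is small, $\wt X$ is bi-Lipschitz. Since $\xi$ is tangent, $\ell_i\circ\wt X\approx\ell_i$. So $\wt X(\Omega)$ is an open and closed subset of $\Omega$, and equals $\Omega$. The field $\wt w=\dot\xi\circ\wt X^{-1}$ is tangent and satisfies (2). The two conditions above say that $\wt X$ preserves area and that $(\curl\wt w)\circ\wt X=f$. By Lemma \ref{lem:divcurl}(2), $\wt w=\cT(0,\wt\omega)=w[\wt\omega]$, which is (1).

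Finally,
\[
B(t)=\int_\Omega h(z+\xi(z,t))f(z)\,dz .
\]
The function $h$ is homogeneous of degree $-\lambda$ and real analytic near $\Ob\setminus\{0\}$. For complex $t$ we have $|\xi(z,t)|\lesssim c|z|$. So for small $c$ the integrand is holomorphic in $t$ and is $O(|z|^{-\lambda}|f(z)|)$. This proves (3).
\end{proof}

\section{Energy Estimate}\label{sec:energy}

Write $\|F\|_W^2=\int_\Omega|F|^2W\,dz$. With $\kappa=2-2\nu\in(0,1)$ and $0<\varepsilon<2-\lambda$, we use the weights
\[
W_\pm=\Theta^{\pm\kappa}(1+r)^{-2},\qquad W_\varepsilon=r^{-2\lambda+2\varepsilon}.
\]
The next lemma is proved in \S\ref{sec:appendix}.

\begin{lemma}\label{lem:dual}
Let $W\in\{1,W_\pm,W_\varepsilon\}$ and $\vartheta\in L^1\cap L^\infty$. If $|\int\vartheta\varphi|\le R\,\|\nabla\varphi\|_{1/W}$ for all $\varphi\in C_c^\infty(\Omega)$, then $\|u[\vartheta]\|_W\lesssim_WR$.
\end{lemma}

\begin{lemma}\label{lem:energy}
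Let $W$ be one of these weights. Let $U$ and $\nabla U$ be continuous on $\Omega\times[t_0,t_1]$, and assume that every trajectory of $U$ exists in $\Omega$ on all of $[t_0,t_1]$. Suppose that
\begin{equation}\label{eq:dissip}
U\cdot\nabla\log W+2|\nabla U|+|\dv U|\le2\Lambda .
\end{equation}
Let $\vartheta\in C([t_0,t_1];L^1)\cap L^\infty$ solve $\partial_t\vartheta+\dv(U\vartheta)=-\dv F$ in $\Omega$, with $F$ locally bounded. Then
\[
\|u[\vartheta(t)]\|_W\lesssim_We^{\Lambda(t-t_0)}\|u[\vartheta(t_0)]\|_W+\int_{t_0}^te^{\Lambda(t-t')}\|F(t')\|_W\,dt' .
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $Y_{t'}$ be the flow of $U$ from time $t'\le t$ to time $t$. Integrating \eqref{eq:dissip} along trajectories gives
\[
(W\circ Y_{t'})\,|\nabla Y_{t'}|^2\le e^{2\Lambda(t-t')}\,W\det\nabla Y_{t'} .
\]
For $\varphi\in C_c^\infty(\Omega)$ put $\varphi_{t'}=\varphi\circ Y_{t'}$. A change of variables yields
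\[
\|\nabla\varphi_{t'}\|_{1/W}\le e^{\Lambda(t-t')}\|\nabla\varphi\|_{1/W}.
\]
The function $\varphi_{t'}(z)$ is $C^1$, has compact support in $\Omega\times[t_0,t]$, and is transported by $U$. Testing the equation with it, we obtain
\[
\int\vartheta(t)\varphi=-\int u[\vartheta(t_0)]\cdot\nabla^\perp\varphi_{t_0}+\int_{t_0}^t\!\int F(t')\cdot\nabla\varphi_{t'}\,dz\,dt' .
\]
Now apply the Cauchy--Schwarz inequality and Lemma \ref{lem:dual}.
\end{proof}

In the first application, only one of the two solutions is restricted.

\begin{prop}\label{prop:onesign}
Let $\omega_1,\omega_2$ be Yudovich weak solutions that agree at time $t_0$. If the corner coefficient $\beta_1$ of $\omega_1$ does not change sign on $[t_0,t_1]$, then they agree on $[t_0,t_1]$.
\end{prop}

\begin{proof}
Take $W=W_+$ if $\beta_1\ge0$, and $W=W_-$ if $\beta_1\le0$. Since $\kappa<1$, this weight is integrable on $\{d<1\}$ and bounded on $\{d\ge1\}$. Hence $\|\omega_i\|_W\lesssim1$.

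Let $\delta$ be small and $L=\log(1/\delta)$. We regularize $w_1=w[\omega_1]$ in the coordinates $(\ell_1,\ell_2)$. Extend its $i$-th component oddly in $\ell_i$ and evenly in the other variable, and convolve with a radial mollifier of scale $\delta$. By \eqref{eq:w}, the resulting tangent field $w^\delta$ satisfies
\[
|w_1-w^\delta|\lesssim\delta L,\qquad|\nabla w^\delta|\lesssim L.
\]
Let $U=\beta_1V+w^\delta$. It grows at most linearly and $|U\cdot\nabla\log\psi|\lesssim L$, so its trajectories stay in $\Omega$. Since $\kappa\lambda^2=2\lambda(\lambda-1)$, \eqref{eq:identity} gives the exact cancellation
\[
\beta_1V\cdot\nabla\log\Theta^{\pm\kappa}+2|\beta_1||\nabla V|=0 .
\]
Also $|V|\lesssim1+r$. So by \eqref{eq:tangentLip}, condition \eqref{eq:dissip} holds with $\Lambda\approx L$.

The difference $\vartheta=\omega_1-\omega_2$ satisfies the equation of Lemma \ref{lem:energy} with
\[
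F=\omega_2\,u[\vartheta]+(w_1-w^\delta)\vartheta .
\]
As $\|F\|_W$ is bounded, so is $E(t)=\|u[\vartheta(t)]\|_W$. Moreover $\|F\|_W\lesssim E+\delta L$. By Gronwall's inequality,
\[
E(t)\lesssim\delta L\,e^{CL(t-t_0)}=L\,\delta^{1-C(t-t_0)},
\]
with $C=C(\nu,M)$. Letting $\delta\to0$ shows that $\vartheta=0$ for $t-t_0<1/C$. Finitely many repetitions cover $[t_0,t_1]$.
\end{proof}

The second application compares a solution with the evolution of Proposition \ref{prop:analytic}. Given $t_0\ge0$ and $0<\delta<\frac12$, let $f_\delta$ be obtained from $\omega(t_0)$ by extending by zero, mollifying at scale $\delta$ with a radial kernel, and restricting to $\Omega$. Then
\begin{equation}\label{eq:moll}
\|f_\delta\|_{L^1\cap L^\infty}\le M,\qquad\|f_\delta\|_D\lesssim\log(1/\delta).
\end{equation}
If $\omega(t_0)$ is Dini continuous, we also allow $\delta=0$, with $f_0=\omega(t_0)$.

\begin{prop}\label{prop:compare}
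Let $\omega$ be a Yudovich weak solution, and let $B$ and $\tau$ be given by Proposition \ref{prop:analytic} for $f=f_\delta$. For each $\gamma\in(0,1)$ there is $c_\gamma>0$, depending only on $\gamma$ and $\nu$, such that
\[
|\beta(t_0+t)-B(t)|\lesssim_\gamma\Big(\Big|\int_0^t|B(t')|\,dt'\Big|+\delta^{c_\gamma}\Big)^{1-\gamma}
\]
whenever $|t|<\tau$ and $t_0+t\ge0$.
\end{prop}

\begin{proof}
By time reversal it suffices to treat $t\ge0$. Choose $\varepsilon=\gamma(2-\lambda)$ and let $W=W_\varepsilon$. Put $\vartheta(t)=\omega(t_0+t)-\wt\omega(t)$ and $E(t)=\|u[\vartheta(t)]\|_W$.

We first bound $E(0)$. For $\varphi\in C_c^\infty(\Omega)$, moving the mollifier onto $\varphi$ gives $|\int\vartheta(0)\varphi|\lesssim\delta\|\nabla\varphi\|_{L^2}$. So $\|u[\vartheta(0)]\|_{L^2}\lesssim\delta$ by Lemma \ref{lem:dual}. Also $|u[\vartheta]|\lesssim r^{\lambda-1}$. Splitting the integral at $r=\delta^{1/2}$, we get
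\[
E(0)^2\lesssim_\gamma\delta^\varepsilon+\delta^{2-\lambda}\lesssim\delta^\varepsilon .
\]

Since $u-\wt w=u[\vartheta]+BV$, we have
\[
\partial_t\vartheta+\dv(\wt w\vartheta)=-\dv F,\qquad F=\omega\,(u[\vartheta]+BV).
\]
By \eqref{eq:tangentLip}, the field $U=\wt w$ satisfies \eqref{eq:dissip} with $\Lambda\approx1/\tau$. Because $\int\omega^2r^{-2+2\varepsilon}\lesssim_\gamma1$, the norm $\|F\|_W$ is bounded, and $\|F\|_W\lesssim_\gamma E+|B|$. Lemma \ref{lem:energy} and Gronwall's inequality give
\[
E(t)\lesssim_\gamma\delta^{\varepsilon/2}+\int_0^t|B|\,dt' .
\]

Finally, $u[\vartheta]=\beta[\vartheta]V+O(r)$ by \eqref{eq:w}. Taking the weighted norm over $\{r<R\}$ gives
\[
|\beta[\vartheta]|\lesssim_\gamma R^{-\varepsilon}E+R^{2-\lambda}.
\]
Optimizing in $R$ gives $|\beta[\vartheta]|\lesssim_\gamma E^{1/(1+\gamma)}$. Since $\beta[\vartheta]$ is also bounded, $|\beta[\vartheta]|\lesssim_\gamma E^{1-\gamma}$. This is the claim, with $c_\gamma=\varepsilon/2$.
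\end{proof}

\section{Properties of the Flow}\label{sec:flow}

In this section $\omega$ is an arbitrary Yudovich weak solution. Constants may also depend on a fixed $T>0$.

\subsection{Sign changes of the corner coefficient}

\begin{lemma}\label{lem:Dini}
Suppose that $\omega(t_0)$ is Dini continuous. Then either $\beta$ vanishes in a neighborhood of $t_0$ in $[0,\infty)$, or
\[
\beta(t_0+t)=a\,t^k(1+o(1))\qquad(t\to0)
\]
for some $a\ne0$ and some integer $k\ge0$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:compare} with $\delta=0$. If $B\equiv0$, then $\beta=0$ near $t_0$. Otherwise $B(t)=at^k+O(t^{k+1})$ with $a\neq0$, by analyticity. For $\gamma<1/(k+1)$, the difference $\beta(t_0+t)-B(t)$ is then $O(|t|^{(k+1)(1-\gamma)})=o(|t|^k)$.
\end{proof}

Without any continuity of the vorticity, $\beta$ is still close to a polynomial on short intervals. Write $\|\cdot\|_I$ for the supremum norm on $I$.

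\begin{lemma}\label{lem:poly}
For each integer $K\ge2$ there is $\eta_K>0$ with the following property. If $\eta\le\eta_K$ and $I\subset[0,\infty)$ is an interval of length at most $\eta$, then some real polynomial $P$ of degree at most $K+1$ satisfies
\[
\|\beta-P\|_I\le\eta^{1/3}\|\beta\|_I+\eta^K .
\]
\end{lemma}

\begin{proof}
Let $t_0$ be the left endpoint of $I$. Apply Proposition \ref{prop:compare} with $\gamma=1/(2K+2)$ and $\delta^{c_\gamma}=\eta^{K+1}$, and translate $B$ so that its disc is centered at $t_0$. By \eqref{eq:moll}, $1/\tau\lesssim_K\log(1/\eta)$. In particular $\eta<\tau/2$ for small $\eta$, and
\[
\|\beta-B\|_I\lesssim_K(\eta\|B\|_I+\eta^{K+1})^{1-\gamma}\le\eta^{1/2}\|B\|_I+\eta^{K+1/2}.
\]
For small $\eta$ we may replace $\|B\|_I$ on the right by $\|\beta\|_I$, absorbing the difference on the left. Let $P$ be the Taylor polynomial of $B$ at $t_0$ of degree $K+1$. By Cauchy's estimates,
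\[
\|B-P\|_I\lesssim\tau^{-1}(\eta/\tau)^{K+2}\lesssim_K\eta^{K+1}.
\]
Decreasing $\eta_K$ removes the constants.
\end{proof}

\begin{prop}\label{prop:count}
Let $\gamma>0$. For all small $\delta$, the interval $[0,T]$ can be divided into $O_\gamma(\delta^{-\gamma})$ intervals $I$, each of which has one of the following properties:
\begin{equation}\label{eq:types}
\beta\text{ does not change sign on }I,\qquad\|\beta\|_I\le\delta,\qquad\text{or}\qquad|I|\le\delta.
\end{equation}
\end{prop}

\begin{proof}
Choose $K$ with $1/(K-1)\le\gamma$. Put $n=K+1$, and define $\eta$ by $\eta^{K-1}=\delta$. Divide $[0,T]$ into $O(1/\eta)$ intervals of length at most $\eta$.

Let $I$ be any interval with $|I|\le\eta$ and $\|\beta\|_I>\delta$. Lemma \ref{lem:poly} gives
\[
\|\beta-P\|_I\le2\eta^{1/3}\|\beta\|_I\le4\eta^{1/3}\|P\|_I .
\]
So the zeros of $\beta$ in $I$ lie in the set $Z=\{t\in I:|P(t)|\le4\eta^{1/3}\|P\|_I\}$, which is a union of at most $n+1$ intervals. If $|Z|>0$, then $Z$ contains $n+1$ points at mutual distances $\gtrsim_n|Z|$. Lagrange interpolation at these points gives $1\lesssim_n\eta^{1/3}(|I|/|Z|)^n$. Hence
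\[
|Z|\le\eta^{1/(4n)}|I|
\]
for small $\eta$. On each of the at most $n+2$ components of $I\setminus Z$, the continuous function $\beta$ has one sign.

Repeat this construction on each component of $Z$ on which $\sup|\beta|>\delta$, keeping the same $\eta$. After $4nK$ generations, the remaining intervals have length at most $\delta$. The number of generations does not depend on $\delta$. So each initial interval is divided into $O_K(1)$ pieces, and the total number is $O_K(1/\eta)$.
\end{proof}

\subsection{Continuity of the flow}

\begin{prop}\label{prop:flow}
Let $x(t)$ and $x'(t)$ be trajectories in $\Omega$ that are at distance $\rho\in(0,\frac12)$ at some time $t_0\in[0,T]$. Then, for every $q>0$,
\[
\sup_{[0,T]}|x-x'|\lesssim_q|\log\rho|^{-q}.
\]
If $[0,T]$ is a union of $N$ intervals on which $\beta$ does not change sign, then $\sup_{[0,T]}|x-x'|\lesssim_N\rho^{c/N}$, where $c=c(\nu,M,T)>0$.
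\end{prop}

\begin{proof}
\textbf{Step 1: Particles near the boundary.} Put $m=|x-x'|+d(x)+d(x')$. We claim that there is $a=a(\nu,M,T)\in(0,1)$ such that, for any two trajectories,
\begin{equation}\label{eq:m}
m(t)\lesssim m(t')^a\qquad\text{if }t,t'\in[0,T]\text{ and }m(t')\le1 .
\end{equation}
The speed is bounded, so we may assume that $m(t')\le\frac1{10}$. By iteration, it suffices to treat a time interval during which particles move by at most $\frac1{10}$. On it, either both particles stay in $\{r\ge\frac12\}$ or both stay in $\{r\le1\}$. In the first case $|\dot m|\lesssim\phi(m)$, since $u$ is tangent and is log-Lipschitz away from the vertex. Integration gives \eqref{eq:m}.

In the second case we use the functions
\[
\varrho=\psi^{2\nu-1},\qquad\sigma=\nu^2\int_0^{\re y}(s^2+\psi^2)^{\nu-1}\,ds,\qquad y=z^\lambda .
\]
At fixed $\re y$ we have $|\partial_\psi\sigma|\lesssim\psi^{2\nu-2}$. Let $\hat z\in\partial\Omega$ be defined by $\hat z^\lambda=\re y$. Since $z^{2-\lambda}=y^{2\nu-1}$,
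\[
|\sigma(z)-\sigma(\hat z)|+|z^{2-\lambda}-\hat z^{2-\lambda}|\lesssim\varrho(z).
\]
On the two sides of $\Omega$ we have $\sigma=\pm\frac{\nu^2}{2\nu-1}r^{2-\lambda}$. So on $\partial\Omega$, differences of $\sigma$ and of $z^{2-\lambda}$ are comparable. It follows that
\[
\wt m:=|\sigma(x)-\sigma(x')|+\varrho(x)+\varrho(x')\approx|x^{2-\lambda}-(x')^{2-\lambda}|+\varrho(x)+\varrho(x').
\]
For $r\le1$ we have $d^\lambda\lesssim\psi\lesssim d$. With \eqref{eq:powers} and \eqref{eq:b}, this gives
\begin{equation}\label{eq:mtilde}
m\lesssim\wt m\lesssim m^{2\nu-1},\qquad|b(x)-b(x')|\lesssim\phi(\wt m).
\end{equation}
Along a trajectory, $\dot y=\nu^{-2}|y|^{2-2\nu}b$, and $|\dot\psi|\lesssim\phi(\psi)$ by \eqref{eq:identity} and \eqref{eq:tangentlog}. Therefore
\[
|\dot\varrho|\lesssim\phi(\varrho),\qquad\dot\sigma=\re b+O(\phi(\varrho)).
\]
So $|\frac{d}{dt}\wt m|\lesssim\phi(\wt m)$. Integrating and using \eqref{eq:mtilde}, we obtain \eqref{eq:m}.

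\smallskip
\textbf{Step 2: Particles away from the boundary.} Let $\delta$ be small and $L=\log(1/\delta)$. Suppose that $d(x(t))\ge\delta$ on $[0,T]$, and that $[0,T]$ is divided into $N_\delta$ intervals satisfying \eqref{eq:types}. We claim that
\begin{equation}\label{eq:strain}
\int_0^T|\beta(t)|\,|x(t)|^{\lambda-2}\,dt\lesssim N_\delta L .
\end{equation}
This is clear if $x$ never enters the unit disc. Otherwise $|x|\lesssim1$ on $[0,T]$, so $|\log\Theta(x)|\lesssim L$. By \eqref{eq:identity} and \eqref{eq:tangentlog},
\[
\frac{d}{dt}\log\Theta(x)=-\lambda^2\beta|x|^{\lambda-2}+O(L).
\]
Hence an interval on which $\beta$ has one sign contributes $O(L)$ to the integral. An interval of either of the other two types contributes $O(1)$, because $|x|^{\lambda-2}\le1/\delta$ and $|\beta|\lesssim1$. This proves \eqref{eq:strain}.

By \eqref{eq:w} and \eqref{eq:Vdiff}, the distance $R=|x-x'|$ satisfies
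\[
|\dot R|\lesssim\phi(R)+|\beta||x|^{\lambda-2}R .
\]
We apply Gronwall's inequality to $\log(C/R)$, with $C$ a large constant, and obtain
\begin{equation}\label{eq:interior}
\sup_{[0,T]}|x-x'|\lesssim\rho^{\,c}\exp(CN_\delta L),
\end{equation}
where $c,C>0$ depend only on $\nu$, $M$ and $T$.

\smallskip
\textbf{Step 3: Choice of $\delta$.} We may assume that $\rho$ is small. Let $\delta\ge\rho$. If $d(x(t))<\delta$ at some time, then \eqref{eq:m} for the pair $(x,x)$ gives $d(x(t_0))\lesssim\delta^a$. For the pair $(x,x')$ we then have $m(t_0)\lesssim\delta^a$, and so $m\lesssim\delta^{a^2}$ on $[0,T]$. If there is no such time, \eqref{eq:interior} applies. In both cases,
\[
\sup_{[0,T]}|x-x'|\lesssim\delta^{a^2}+\rho^{\,c}\exp\big(CN_\delta\log(1/\delta)\big).
\]
By Proposition \ref{prop:count} we can take $N_\delta\lesssim_\gamma\delta^{-\gamma}$. Choose $\delta=|\log\rho|^{-1/(2\gamma)}$. Then $N_\delta\log(1/\delta)=o(|\log\rho|)$, and the right side is $O_\gamma(|\log\rho|^{-a^2/(2\gamma)})$. Since $a$ does not depend on $\gamma$, the first assertion follows. For the second, take $N_\delta=N$ and $\delta=\rho^{c/(2CN)}$.
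\end{proof}

In particular, the flow maps of every Yudovich weak solution extend to homeomorphisms of $\Ob$. The existence of a continuous extension was suspected in \cite[before Lemma 3.9]{AN1}. The extended flow need not fix the vertex, although $u$ vanishes there. This matters when comparing with the loss of continuity at corners described in \cite{IMY}: our statements concern the vorticity in the open sector and its continuous extension, which need not be constant in time at the vertex.

\subsection{Proofs of the results in the sector}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A Yudovich weak solution $\omega$ exists by Proposition \ref{prop:known}, and $\omega(t)=\omega_0\circ X^{-1}(\cdot,t)$. By Proposition \ref{prop:flow} with $q=2/\alpha$, the modulus of continuity of $\omega(t)$ is $O(|\log\rho|^{-2})$. Thus $\omega(t)$ is Dini continuous for every $t\ge0$, and Lemma \ref{lem:Dini} applies at every time.

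By that lemma, the set of times near which $\beta$ vanishes identically is both open and closed in $[0,\infty)$. So either $\beta\equiv0$, or every zero of $\beta$ is isolated and of finite order. In both cases, $[0,T]$ is a finite union of intervals on which $\beta$ does not change sign. Applying Proposition \ref{prop:onesign} on these intervals in turn, we see that any other Yudovich weak solution with initial vorticity $\omega_0$ equals $\omega$. The H\"older bound follows from the second assertion of Proposition \ref{prop:flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
Property (1) follows from Proposition \ref{prop:onesign}. Property (3) follows from (1) and Lemma \ref{lem:Dini}.

For (2), translate $t_0$ to $0$, and suppose that
\[
k=\sup\{a\ge0:\beta(t)=O(t^a)\text{ as }t\downarrow0\}<\infty .
\]
Fix a non-integer $a\in(k,k+\frac14)$ and an integer $K>k+1$. Lemma \ref{lem:poly} gives polynomials $P_\eta$ of degree at most $K+1$ with $\|\beta-P_\eta\|_{[0,\eta]}=O(\eta^a)$. So the coefficient of $t^j$ in $P_\eta-P_{\eta/2}$ is $O(\eta^{a-j})$. Sum over dyadic $\eta$. For $j<a$, the $j$-th coefficient of $P_\eta$ converges to a limit $c_j$ with error $O(\eta^{a-j})$. For $j>a$, it is $O(\eta^{a-j})$. Hence
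\[
\beta(t)=\sum_{j<a}c_jt^j+O(t^a).
\]
Since $a>k$, some $c_j$ is non-zero. Then $\beta$ has one sign for small $t>0$, contrary to (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Choose a countable family $\varphi_j\in C_c^\infty(\Omega\times(0,\infty))$ that is dense in $L^1$. Let $F_j(\omega_0)$ be the diameter of the set of values of $\iint\omega\varphi_j$, as $\omega$ ranges over the solutions with initial vorticity $\omega_0$.

Each $F_j$ is upper semicontinuous. Indeed, take data that converge in $L^1$ and are bounded by $A$, and any corresponding solutions. Their speeds are uniformly bounded. So on bounded time intervals the vorticities have uniformly small tails in $L^1$, and are equicontinuous in time as distributions. A subsequence converges weakly in $L^1$ and weak-$*$ in $L^\infty$ at every time. The velocities then converge pointwise and boundedly to the Biot--Savart velocity of the limit. By \cite[Lemma 3.3]{AN1}, the limit is a Yudovich weak solution.

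The data with a unique solution thus form the $G_\delta$ set $\bigcap_{j,n}\{F_j<1/n\}$. It contains the H\"older data by Theorem \ref{thm:main}, so it is dense.
\end{proof}

\section{Polygons with One Obtuse Angle}\label{sec:polygon}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
After a similarity, the polygon $\Pi$ coincides with $\Omega$ in $\{r<3\}$. Yudovich weak solutions on $\Pi$ are those with velocity in $L^\infty_tL^2$ and bounded vorticity, as in \cite{LZ}. They exist by \cite{GL}. For each of them, trajectories do not reach the boundary and the vorticity is transported by the flow \cite[Theorem 1.1]{LZ}; see also \cite{HZ1}. We verify the remaining ingredients of the proof.

\smallskip
\textbf{Step 1: The velocity.} Let $V_\Pi=-\nabla^\perp(\chi\psi)$, where $\chi$ is smooth, equals $1$ for $r\le1$, and vanishes for $r\ge2$. Let $e(z)$ be the distance from $z$ to the set of vertices. For bounded $g_1,g_2$ with $\int g_1=0$, the Neumann and Dirichlet problems give a unique tangent $\xi\in L^2(\Pi)$ with $\dv\xi=g_1$ and $\curl\xi=g_2$.

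Consider a vertex of angle $\pi/\mu$, placed at the origin. Use formula \eqref{eq:F} below, with $\mu$ in place of $\lambda$ and with the data restricted to a neighborhood of the vertex. If $\mu>2$, omit the terms $s^{-\mu}$ and $\bar s^{-\mu}$. In either case scaling shows that the resulting function $F$ is $O(|z|)$. Near the vertex,
\[
\bar\xi-F=z^{\mu-1}\Phi(z^\mu),
\]
where $\Phi$ is holomorphic and square integrable in a half disc and real on its diameter. By reflection, $\Phi$ is holomorphic near $0$. The right side is therefore $O(|z|)$ at an acute vertex, and $\Phi(0)z^{\lambda-1}+O(|z|)$ at the obtuse one. Away from the vertices, $\xi$ is bounded by reflection and interior estimates. Thus
\begin{equation}\label{eq:polysplit}
\xi=\beta V_\Pi+w,\qquad|\beta|+\sup|w|/e\lesssim\|g_1\|_\infty+\|g_2\|_\infty .
\end{equation}
The field $w$ is tangent and has bounded divergence and curl. Reflection and the interior log-Lipschitz estimate, on discs of radius comparable to $e(z)$, give \eqref{eq:w}.

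For $\xi=u[f]$, this defines $\beta[f]$ and $w[f]$. The function $b=\beta+w/V$ satisfies \eqref{eq:b} for $r\le1$. In particular $\beta(t)$ is continuous, being the uniform limit of $b(z,t)$ as $z\to0$. Also $\beta[1]>0$, since $-\Delta^{-1}1\gtrsim\psi$ near $0$ by Hopf's lemma and the maximum principle.

\smallskip
\textbf{Step 2: The analytic evolution.} Define $\cA$ and $\cX$ with $r_x$ a small multiple of $e(x)$. For $\xi$ and $\beta$ as in \eqref{eq:polysplit}, set
\[
\cT(g_1,g_2)=\xi-\beta V_*,\qquad V_*=u[1]/\beta[1].
\]
This field is $O(e)$. Its divergence is $g_1$, and its curl is $g_2$ minus a constant. The local estimate in the proof of Lemma \ref{lem:divcurl}(3) shows that $\cT$ is bounded into $\cX$. Here the $L^p$ norms are controlled by the other terms, because $\Pi$ is bounded.

For $\xi\in\cX$ we have $2\int_\Pi\{\xi_1,\xi_2\}=\oint(\xi_1\,d\xi_2-\xi_2\,d\xi_1)=0$, since $\xi$ is parallel to each side along that side. By polarization, the first argument of $\cT$ in $\cQ$ has mean zero. So \eqref{eq:ODE} can be solved as before.

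Now $\sum_i\{\partial_t\wt X_i,\wt X_i\}=f-k(t)$, where $k$ is independent of position, holomorphic in $t$, and $O(\|f\|_D)$. Hence $\wt w=u[\wt\omega]-k\,u[1]$. Since $\wt w$ is Lipschitz, $B=\beta[\wt\omega]=\beta[1]\,k$. This proves Proposition \ref{prop:analytic} with $V_*$ in place of $V$.

\smallskip
\textbf{Step 3: The weighted estimates.} Map $\Pi$ conformally to the upper half plane, fixing $0$ and sending to infinity an interior point of a side not adjacent to $0$. Reflect the weights evenly. Near $0$ they are comparable to those for the sector, and near infinity they are comparable to $1$. Near the image $y_1$ of an acute vertex of angle $\pi/\mu$ adjacent to $0$, the weight $W_\pm$ is comparable to $(|y-y_1|^{1/\mu}\theta')^{\kappa}$ or to its reciprocal. Here $\theta'$ is the angle to the image of the side joining that vertex to $0$. So the weights are in $A_2$ by the argument in \S\ref{sec:appendix}, and Lemmas \ref{lem:dual} and \ref{lem:energy} hold on $\Pi$.

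The identities \eqref{eq:identity} hold for $V_\Pi$ when $r\le1$. For $r\ge1$, this field is smooth and tangent, and it contributes only bounded terms. Each $\ell_i$ is comparable on $\Pi$ to the distance to the corresponding side, so \eqref{eq:tangentLip} and \eqref{eq:tangentlog} remain valid. A tangent approximation $w^\delta$ is obtained by reflecting at each side and vertex and using a partition of unity. It need not be divergence free, which \eqref{eq:dissip} allows. This gives Proposition \ref{prop:onesign}. Proposition \ref{prop:compare} follows as before, because $|V_*|\lesssim r^{\lambda-1}$.

\smallskip
The proofs of Lemmas \ref{lem:Dini} and \ref{lem:poly}, Propositions \ref{prop:count} and \ref{prop:flow}, and Theorem \ref{thm:main} use only the facts just verified, so they apply on $\Pi$.
\end{proof}

\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:divcurl}]
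(1) Extend a function on the convex set $D_x$ by composing it with the nearest point projection onto $\overline{D_x}$. This preserves its modulus of continuity. For $j\ge0$, the norm $\|\Delta_jg\|_\infty$ is bounded by a constant times the modulus of $g$ at $2^{-j}$. Since $r_x\le1$, we get $\|f\|_\cA\lesssim\|f\|_D$.

For the second bound, the $L^p$ part is immediate. It remains to show that $\|\{f,g\}\|_{B^0}\lesssim\|f\|_{B^1}\|g\|_{B^1}$ on $\R^2$. Put $a_j=2^j\|\Delta_jf\|_\infty$ and $a'_k=2^k\|\Delta_kg\|_\infty$. If $|j-k|\ge5$, then $\{\Delta_jf,\Delta_kg\}$ is $O(a_ja'_k)$ and has frequencies comparable to $2^{\max(j,k)}$. If $|j-k|<5$, it is the divergence of a field of size $O(2^{-j}a_ja'_k)$ with frequencies $O(2^j)$. In both cases its $B^0$ norm is $O(a_ja'_k)$. Now sum over $j$ and $k$.

\smallskip
(2) Put $F=\xi_1-i\xi_2$ and $g=\frac12(g_1-ig_2)$. The problem is to solve $\partial_{\bar z}F=g$ with $F/z^{\lambda-1}$ real on the sides. A solution is
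\begin{equation}\label{eq:F}
F(z)=\frac{\lambda z^{\lambda-1}}{\pi}\int_\Omega\Big[g(s)\Big(\frac1{z^\lambda-s^\lambda}+\frac1{s^\lambda}\Big)+\overline{g(s)}\Big(\frac1{z^\lambda-\bar s^\lambda}+\frac1{\bar s^\lambda}\Big)\Big]ds .
\end{equation}
It is continuous, and $|F(z)|\lesssim|z|\,\|g\|_\infty$ by \eqref{eq:scaling}. The difference of two solutions, divided by $z^{\lambda-1}$, is a holomorphic function of $y=z^\lambda$ that is real on $\R$ and is $O(|y|^{2\nu-1})$. It vanishes by reflection and Liouville's theorem, because $0<2\nu-1<1$.

\smallskip
(3) By \eqref{eq:F}, $|F(z)|/|z|\lesssim\int k(z,s)|g(s)|\,ds$, where
\[
k(z,s)=\frac{|z|^{2\lambda-2}}{|s|^\lambda|z^\lambda-s^\lambda|}.
\]
Since $\lambda>1$ and $\lambda+2/p<2$, scaling gives
\[
\int_\Omega k(z,s)|s|^{-2/p}\,ds\lesssim|z|^{-2/p},\qquad\int_\Omega k(z,s)|z|^{-2/p'}\,dz\lesssim|s|^{-2/p'} .
\]
By Schur's test, $\|F/r\|_{L^p}\lesssim\|g\|_{L^p}$. A disc with center $x$ and radius $|x|/10$ meets at most one side, and across that side $F$ can be reflected. We apply the interior Calder\'on--Zygmund estimate on such discs and sum over a cover of bounded overlap. This gives $\|\nabla F\|_{L^p}\lesssim\|g\|_{L^p}$.

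For the local estimate, rescale about $x$ by $r_x$, dividing $F$ by $r_x$. Let $D'$ be the part of the rescaled domain in the disc of radius $4$. The oscillation of the rescaled $F$ on $D'$ is $O(\|g\|_\cA)$. This follows from the pointwise bound if $|x|\le1$, and from Morrey's inequality if $|x|>1$. By a partition of unity, $g|_{D'}$ has an extension supported in a fixed disc, with $B^0$ norm $O(\|g\|_\cA)$. Its Cauchy transform $F_1$ satisfies $\|F_1\|_{B^1}\lesssim\|g\|_\cA$.

If $D'$ is a full disc, then $F-F_1$ is holomorphic there, and Cauchy's estimates finish the proof. Otherwise, rotate coordinates so that the side is horizontal and the boundary condition is $\im F=0$. Multiply the trace of $\im F_1$ on the boundary line by a cutoff equal to $1$ near $D'$, and let $F_2$ be its Schwarz integral. Thus $F_2$ is holomorphic in the half plane, and $\im F_2=\im F_1$ on the flat part of $\partial D'$.

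By Privalov's theorem, the map $F_1\mapsto F_2$, followed by a standard extension from the half plane, is bounded on $C^{1/2}$ and on $C^{3/2}$. So it is bounded on $(C^{1/2},C^{3/2})_{1/2,1}=B^1$; see \cite[Theorem 6.4.5]{BL}. Finally, $F-F_1+F_2$ is holomorphic in $D'$ and real on the side. It extends by reflection to the disc of radius $4$, and Cauchy's estimates apply again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Transfer the weights to the variable $y=z^\lambda$ and reflect them evenly across $\R$. They become
\[
1,\qquad\tan(|\arg y|/2)^{\pm\kappa}(1+|y|^\nu)^{-2},\qquad|y|^{-2+2\varepsilon\nu}.
\]
These belong to $A_2(\R^2)$, that is, the product of the averages of $W$ and $1/W$ over any disc is bounded. To check this for $W_\pm$, consider first a disc whose radius is less than a quarter of the distance from its center to $0$. There the weight is comparable to a constant multiple of $|\im y|^{\kappa}$ or of $|\im y|^{-\kappa}$, and $\kappa<1$. Any other disc can be enlarged to a comparable disc centered at $0$. There the angular and radial integrals separate, and the bound follows from $\kappa<1$ and $2\nu<2$. The last weight is a power $|y|^a$ with $|a|<2$.

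Let $G\in C_c^\infty(\Omega;\R^2)$ and $\varphi=\Delta^{-1}\curl G$. Then $\int u[\vartheta]\cdot G=-\int\vartheta\varphi$. Regard $G$ as a one-form. Weighted $L^2$ norms of one-forms are conformally invariant. After transfer to the half plane and odd reflection, $\nabla\varphi$ is a combination of second order Riesz transforms of $G$. These are bounded on $L^2$ with any $A_2$ weight \cite{CF}, so
\[
\|\nabla\varphi\|_{1/W}\lesssim_W\|G\|_{1/W}.
\]

In the variable $y$, both $|\varphi|/\im y$ and $|\nabla\varphi|$ are $O_G((1+|y|)^{-2})$. Moreover $(1+|y|)^{-4}/W$ is integrable. So we may cut $\varphi$ off near the boundary and near infinity, and pass to the limit in the hypothesis by dominated convergence. This gives $|\int u[\vartheta]\cdot G|\lesssim_WR\,\|G\|_{1/W}$, and the lemma follows by duality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN1} S. Agrawal and A. R. Nahmod, \emph{Uniqueness of the 2D Euler equation on a corner domain with non-constant vorticity around the corner}, Nonlinearity \textbf{35} (2022); arXiv:2009.14816.

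\bibitem{AN2} S. Agrawal and A. R. Nahmod, \emph{Uniqueness of the 2D Euler equation on rough domains}, arXiv:2308.12926.

\bibitem{BDT} C. Bardos, F. Di Plinio and R. Temam, \emph{The Euler equations in planar nonsmooth convex domains}, J. Math. Anal. Appl. \textbf{407} (2013).

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces: an introduction}, Springer, 1976.

\bibitem{BF} N. Besse and U. Frisch, \emph{A constructive approach to regularity of Lagrangian trajectories for incompressible Euler flow in a bounded domain}, Comm. Math. Phys. \textbf{351} (2017).

\bibitem{Ch} J. Choi, \emph{Well-posedness threshold of the 2D Euler equations in H\"older spaces on infinite sectors}, arXiv:2610.26315.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974).

\bibitem{DT} F. Di Plinio and R. Temam, \emph{Grisvard's shift theorem near $L^\infty$ and Yudovich theory on polygonal domains}, SIAM J. Math. Anal. \textbf{47} (2015).

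\bibitem{FZ} U. Frisch and V. Zheligovsky, \emph{A very smooth ride in a rough sea}, Comm. Math. Phys. \textbf{326} (2014).

\bibitem{Ga} P. Gamblin, \emph{Syst\`eme d'Euler incompressible et r\'egularit\'e microlocale analytique}, Ann. Inst. Fourier \textbf{44} (1994).

\bibitem{GL} D. G\'erard-Varet and C. Lacave, \emph{The two-dimensional Euler equations on singular domains}, Arch. Ration. Mech. Anal. \textbf{209} (2013).

\bibitem{Gu} W. Guo, \emph{Sobolev regularity for the two-dimensional Euler equations in planar domains with corners}, arXiv:2612.12262.

\bibitem{HZ1} Z. Han and A. Zlato\v{s}, \emph{Euler equations on general planar domains}, Ann. PDE \textbf{7} (2021).

\bibitem{HZ2} Z. Han and A. Zlato\v{s}, \emph{Uniqueness of positive vorticity solutions to the 2D Euler equations on singular domains}, arXiv:2206.01405.

\bibitem{IMY} T. Itoh, H. Miura and T. Yoneda, \emph{The growth of the vorticity gradient for the two-dimensional Euler flows on domains with corners}, arXiv:1602.00815.

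\bibitem{La} C. Lacave, \emph{Uniqueness for two-dimensional incompressible ideal flow on singular domains}, SIAM J. Math. Anal. \textbf{47} (2015).

\bibitem{LMW} C. Lacave, E. Miot and C. Wang, \emph{Uniqueness for the two-dimensional Euler equations on domains with corners}, Indiana Univ. Math. J. \textbf{63} (2014).

\bibitem{LZ} C. Lacave and A. Zlato\v{s}, \emph{The Euler equations in planar domains with corners}, Arch. Ration. Mech. Anal. \textbf{234} (2019).

\bibitem{LaZo} M. Latocca and S. M. Zodji, \emph{Smoothness and generic non-analyticity of particle trajectories for the two-dimensional Euler equations}, arXiv:2612.23978.

\bibitem{Se} P. Serfati, \emph{Structures holomorphes \`a faible r\'egularit\'e spatiale en m\'ecanique des fluides}, J. Math. Pures Appl. \textbf{74} (1995).

\bibitem{Su} F. Sueur, \emph{Smoothness of the trajectories of ideal fluid particles with Yudovich vorticities in a planar bounded domain}, J. Differential Equations \textbf{251} (2011).

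\bibitem{Vi} M. Vishik, \emph{Hydrodynamics in Besov spaces}, Arch. Ration. Mech. Anal. \textbf{145} (1998).

\bibitem{Wo} W. Wolibner, \emph{Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. \textbf{37} (1933).

\bibitem{Yu} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3} (1963).

\end{thebibliography}

\end{document}
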